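# A short proof of well-posedness for non-isothermal magnetoviscoelastic fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Shao and Simonett proved that a thermodynamically consistent model of magnetoviscoelastic fluids generates a Lipschitz semiflow. Most of their proof deals with the nonlinear boundary condition for the heat flux. We turn this condition into a linear homogeneous one by an explicit substitution that acts only in the space variable. A single contraction estimate then gives existence, uniqueness and Lipschitz dependence in the original spaces. The proof uses no boundary function space, no fractional time regularity and no non-autonomous linear theory. Their stability and convergence theorems follow in a few more lines.

## 1. The theorem and what is new

Let $\Omega\subset\mathbb R^3$ be a bounded $C^3$ domain with outer normal $\nu$. The unknowns are the pressure $\pi$ and $z=(u,F,\theta,m)$, with values in $\mathbb R^3\times\mathbb R^{3\times3}\times\mathbb R\times\mathbb R^3$. The system is

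$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\operatorname{div}(\lambda(\theta)\nabla u)+\nabla\pi&=\operatorname{div}(FF^{\mathsf T}-\nabla m\odot\nabla m),\qquad \operatorname{div}u=0,\\
\partial_tF+u\cdot\nabla F-\operatorname{div}(\kappa(\theta)\nabla F)&=(\nabla u)^{\mathsf T}F,\\
\partial_t\theta+u\cdot\nabla\theta-\operatorname{div}(K(z)\nabla\theta)&=H(z),\\
\partial_tm+u\cdot\nabla m&=\alpha(\theta)(\Delta m+|\nabla m|^2m)-\beta(\theta)\,m\times\Delta m,\\
u=0,\quad F=0,\quad \nu\cdot K(z)\nabla\theta&=0,\quad \partial_\nu m=0\qquad\text{on }\partial\Omega .
\end{aligned}\tag{1}
$$

Here $(\nabla u)_{ij}=\partial_iu_j$, $(\nabla m\odot\nabla m)_{ij}=\partial_im\cdot\partial_jm$, and

$$H(z)=\lambda(\theta)|\nabla u|^2+\kappa(\theta)|\nabla F|^2+\alpha(\theta)\big|\Delta m+|\nabla m|^2m\big|^2 .$$

This is system (3.1) of [DSS], with the viscosity renamed $\lambda$. When $|m|=1$ we have $\Delta m+|\nabla m|^2m=-m\times(m\times\Delta m)$, so the equation for $m$ is the Landau–Lifshitz–Gilbert equation.

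We assume that $\lambda,\kappa,\alpha,\beta,K$ are $C^2$, that $K$ is symmetric, and that $\lambda,\kappa,\alpha\ge c$ and $K\ge cI$ for some $c>0$. As in [DSS], let

$$p>5,\qquad \tfrac12+\tfrac5{2p}<\mu\le1,\qquad s:=2\mu-\tfrac2p\in\big(1+\tfrac3p,\,2\big).$$

Let $P$ be the Helmholtz projection and $L_{p,\sigma}=PL_p$. Set

$$
\begin{aligned}
X_0&=L_{p,\sigma}\times L_p\times L_p\times W^1_p,\\
X_1&=\{z\in X_0\cap(W^2_p\times W^2_p\times W^2_p\times W^3_p):\ u=0,\ F=0,\ \partial_\nu m=0\text{ on }\partial\Omega\},\\
X_\gamma&=X_{\gamma,\mu}=(X_0,X_1)_{\mu-1/p,\,p},
\end{aligned}
$$

with norms $|\cdot|_0$, $|\cdot|_1$, $|\cdot|_\gamma$. The space $X_\gamma$ consists of those $z\in W^s_p\times W^s_p\times W^s_p\times W^{1+s}_p$ that satisfy $\operatorname{div}u=0$ and the same three linear boundary conditions [Am, Tr]. None of these spaces imposes a boundary condition on $\theta$.

The norm of $L_{p,\mu}(0,T;X)$ is $\|t^{1-\mu}h\|_{L_p(0,T;X)}$. The solution space is

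$$E_T=W^1_{p,\mu}(0,T;X_0)\cap L_{p,\mu}(0,T;X_1),\qquad \|z\|_{E_T}=\|\partial_tz\|_{L_{p,\mu}(0,T;X_0)}+\|z\|_{L_{p,\mu}(0,T;X_1)}.$$

Pressures lie in $\dot H^1_p$, that is, $W^1_p$ modulo constants. The state spaces are

$$\mathcal M=\{z\in X_\gamma:\nu\cdot K(z)\nabla\theta=0\text{ on }\partial\Omega\},\qquad \mathcal{SM}=\{z\in\mathcal M:\theta>0,\ |m|=1\text{ on }\overline\Omega\}.$$

**Theorem 1** ([DSS, Theorem 5.3]). *Let $z_0=(u_0,F_0,\theta_0,m_0)\in\mathcal M$.*

**(a)** *System (1) has a solution $(z,\pi)$ with $z(0)=z_0$ on a maximal interval $[0,T_+(z_0))$, where $T_+(z_0)>0$. For every $T<T_+(z_0)$ it belongs to $E_T\times L_{p,\mu}(0,T;\dot H^1_p)$ and is unique in this class. It satisfies $\theta\ge\min_{\overline\Omega}\theta_0$. If $|m_0|\equiv1$, then $|m|\equiv1$.*

**(b)** *For every $T<T_+(z_0)$ there is a ball around $z_0$ in $\mathcal M$ such that, for each $a$ in the ball, the solution $(z_a,\pi_a)$ with initial value $a$ exists on $[0,T]$. The map $a\mapsto(z_a,\pi_a)$ is Lipschitz from this ball to $E_T\times L_{p,\mu}(0,T;\dot H^1_p)$.*

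*In particular, (1) generates a Lipschitz continuous local semiflow on $\mathcal M$ and on $\mathcal{SM}$.*

### Previous work

Theorem 1 is due to Du, Shao and Simonett, who assume $C^5$ coefficients. To my knowledge theirs is the only proof. It follows the method of Latushkin, Prüss and Schnaubelt [LPS] and Meyries [Me], which treats the boundary nonlinearity as an inhomogeneous datum in

$$W^{1/2-1/(2p)}_{p,\mu}(0,T;L_p(\partial\Omega))\cap L_{p,\mu}(0,T;W^{1-1/p}_p(\partial\Omega)).$$

Pyatkov's recent work [Py] on scalar equations with nonlinear conormal conditions also uses spaces of this kind. The sequel [SS] treats the model without diffusion of $F$ on the whole space, where there is no boundary condition.

### What is new

The contribution is the proof. For a reference state $z_*$ we construct a map $Q$, acting in $x$ only and changing only the temperature, such that

$$z\ \text{ satisfies the nonlinear boundary condition}\iff z+Q(z)\ \text{ satisfies the linear one, with }K(z_*)\text{ in place of }K(z).$$

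Near $z_*$ and for short times, $Q$ has a small Lipschitz constant on $E_T$, even when $z_*$ is large. This simplifies each step of the earlier proof.

| Step | In [DSS] | Here |
|---|---|---|
| Linear theory | Inhomogeneous boundary data, time-dependent coefficients, full linearization (Propositions 4.1–4.3) | Only the textbook autonomous case with zero boundary data |
| Boundary term | Extension and product estimates in weighted spaces of fractional order in time (Appendix A) | A change of variables and an integration by parts (Lemma 2) |
| Nonlinear estimates | Fréchet differentiability and remainder bounds (Appendix B) | Lipschitz bounds (Lemma 3) |
| Dependence on data | Right inverse of the linearized boundary operator, implicit function theorem | The contraction estimate itself |

No result of [DSS] is used. Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, derives the other dynamical theorems of [DSS].

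Several ingredients are classical. Lifting boundary values by a mollifier whose radius is comparable to the distance to the boundary goes back to Gagliardo [Ga]; see also Lieberman [Li]. Dong and Li [DL], following Safonov, use this device for elliptic oblique derivative problems. A related parabolic trace theorem is in [KKW]. The contraction scheme is that of [CL, KPW] for linear boundary conditions. The choice of spaces and the arguments for the two pointwise constraints follow [DSS].

## 2. Abstract form and two standard facts

After applying $P$ to the first equation, (1) becomes

$$\partial_tz+A(z)z=f(z),\qquad B(z)z=0,\tag{2}$$

where $B(\bar z)z=\nu\cdot K(\bar z)\nabla\theta|_{\partial\Omega}$ and

$$
\begin{aligned}
A(\bar z)z&=-\big(P\operatorname{div}(\lambda(\bar\theta)\nabla u),\ \operatorname{div}(\kappa(\bar\theta)\nabla F),\ \operatorname{div}(K(\bar z)\nabla\theta),\ \alpha(\bar\theta)\Delta m-\beta(\bar\theta)\,\bar m\times\Delta m\big),\\
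f(z)&=\big(P[\operatorname{div}(FF^{\mathsf T}-\nabla m\odot\nabla m)-u\cdot\nabla u],\ (\nabla u)^{\mathsf T}F-u\cdot\nabla F,\\
&\qquad H(z)-u\cdot\nabla\theta,\ \alpha(\theta)|\nabla m|^2m-u\cdot\nabla m\big).
\end{aligned}
$$

Since $s>1+3/p$, we have $X_\gamma\hookrightarrow C^1\times C^1\times C^1\times C^2$ on $\overline\Omega$. Consequently

$$A:X_\gamma\to\mathcal L(X_1,X_0)\quad\text{and}\quad f:X_\gamma\to X_0\quad\text{are Lipschitz on bounded sets.}\tag{3}$$

Indeed, $A(\bar z)$ depends linearly and boundedly on its coefficients in $C^1(\overline\Omega)$, and composition with a $C^2$ function is Lipschitz on bounded subsets of $C^1(\overline\Omega)$. The components of $f$ (before applying $P$) and the gradient of its last component are locally Lipschitz functions of $(z,\nabla z,\nabla^2m)$. The norm $|z|_\gamma$ controls these arguments uniformly on $\overline\Omega$.

We use the following two linear facts.

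**Fact A (time traces; [PS04, §3], [Tr, §1.8]).** *We have $E_T\hookrightarrow C([0,T];X_\gamma)$, and there is a bounded linear map $J:X_\gamma\to E_1$ with $(Ja)(0)=a$.*

It follows, with $C$ independent of $T\in(0,1]$, that

$$\|z\|_T:=\|z\|_{E_T}+\sup_{[0,T]}|z(t)|_\gamma\le C\big(\|z\|_{E_T}+|z(0)|_\gamma\big).\tag{4}$$

To see the independence, subtract $Jz(0)$ to reduce to $z(0)=0$. Extend $z$ by $(2-t/T)\,z(2T-t)$ on $[T,2T]$ and by zero afterwards. Hölder's inequality gives $\sup|z(t)|_0\le CT^{\mu-1/p}\|z\|_{E_T}$, so the extension has $E_2$-norm at most $C\|z\|_{E_T}$. Now apply Fact A on $[0,2]$.

**Fact B (autonomous maximal regularity with zero boundary data).** *Fix $z_*\in X_\gamma$ and put $L=\partial_t+A(z_*)$ and $B_*=B(z_*)$. Let $h\in L_{p,\mu}(0,T;X_0)$ and $a\in X_\gamma$ with $B_*a=0$. Then*

$$Lw=h,\qquad B_*w=0,\qquad w(0)=a$$

*has a unique solution $w=U(h,a)\in E_T$, and*

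$$\|w\|_{E_T}\le C\big(\|h\|_{L_{p,\mu}(0,T;X_0)}+|a|_\gamma\big).$$

This system consists of four uncoupled problems with time-independent $C^1$ coefficients:

- the generalized Stokes problem for $u$ [PS16, Theorem 7.3.2];
- the Dirichlet problem for $F$ and the conormal problem for $\theta$, in $L_p$ [PS16, Theorem 6.3.2];
- the Neumann problem for $m$, in $W^1_p$ [PS16, Theorem 6.3.3].

In the last problem the matrix multiplying $\Delta m$ is $\alpha(\theta_*)I$ plus a real skew-symmetric matrix. The operator is therefore strongly elliptic, and the Lopatinskii–Shapiro condition follows by testing the half-line problem with its solution. Extending $h$ by zero shows that $C$ can be chosen independent of $T\in(0,1]$.

## 3. Making the boundary condition linear

Fix $z_*\in\mathcal M$. In Sections 3 and 4, constants $C$ may depend on $z_*$ but not on the parameters $\varepsilon,r,T\in(0,1]$. Constants $C_\varepsilon$ may also depend on $\varepsilon$. We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$.

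**Lemma 2.** *For every $\varepsilon\in(0,1]$ there is a linear operator $S$ on $L_p(\Omega)$ such that:*

1. $\|Sg\|_p\le\varepsilon\|g\|_p$;
2. $\|S\partial_jg\|_p\le C\|g\|_p$ *for* $g\in W^1_p$;
3. $\|Sg\|_{W^{k+1}_p}\le C_\varepsilon\|g\|_{W^k_p}$ *for* $k=0,1$;
4. *if $g\in C(\overline\Omega)$, then $Sg\in C^1(\overline\Omega)$ and $\nabla Sg=g\,\nu$ on $\partial\Omega$.*

*Proof.* The function $d=\operatorname{dist}(\cdot,\partial\Omega)$ is $C^3$ near $\partial\Omega$. Let $\rho=\chi(d)$, where $\chi$ is smooth, $\chi(t)=t/2$ near $0$, $0\le\chi'\le1/2$, and $\chi$ is constant outside a sufficiently small neighbourhood of $0$. Then $\rho\in C^3(\overline\Omega)$ is $\frac12$-Lipschitz, and

$$0<\rho\le\min(d/2,\varepsilon/4)\ \text{ in }\Omega,\qquad \rho=0,\quad\nabla\rho=-\nu/2\ \text{ on }\partial\Omega.$$

For $\psi\in C_c^\infty(\{|y|<1\})$ define

$$M_\psi g(x)=\int g(x+\rho(x)y)\,\psi(y)\,dy .$$

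For $|y|<1$, the map $x\mapsto x+\rho(x)y$ sends $\Omega$ injectively into $\Omega$ and has Jacobian $1+y\cdot\nabla\rho\ge\frac12$. Minkowski's inequality gives

$$\|M_\psi g\|_p\le2\|\psi\|_{L_1}\|g\|_p.$$

For $g\in W^1_p$, the chain rule and integration by parts in $y$ give, respectively,

$$\partial_jM_\psi g=M_\psi\partial_jg+\partial_j\rho\sum_kM_{y_k\psi}\partial_kg,\qquad \rho\,M_\psi\partial_jg=-M_{\partial_j\psi}\,g.\tag{5}$$

In particular, $M_\psi$ is bounded on $W^1_p$.

Fix such a kernel $\varphi\ge0$ with $\int\varphi=1$, and set

$$Sg=-2\rho\,M_\varphi g .$$

Property 1 follows from $\rho\le\varepsilon/4$. Property 2 holds because $S\partial_jg=2M_{\partial_j\varphi}g$. The two identities in (5) together yield

$$\partial_jSg=2M_{\partial_j\varphi}\,g+2\,\partial_j\rho\;M_{\operatorname{div}(y\varphi)-\varphi}\,g .\tag{6}$$

By density, (6) holds for all $g\in L_p$. Its right side is bounded on $L_p$ and on $W^1_p$, which proves property 3.

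If $g\in C(\overline\Omega)$, then $M_\psi g$ is continuous on $\overline\Omega$ and equals $g\int\psi$ on $\partial\Omega$. So on $\partial\Omega$, (6) reads $\partial_jSg=-2g\,\partial_j\rho=g\,\nu_j$. ∎

For a vector field $b\in C^1(\overline\Omega)$ put $R(b,\theta)=S(b\cdot\nabla\theta)$. Then

$$\|R(b,\theta)\|_p\le\varepsilon\|b\|_p\|\theta\|_{C^1},\qquad \|R(b,\theta)\|_{W^\sigma_p}\le C_\varepsilon\|b\|_{C^1}\|\theta\|_{W^\sigma_p}\quad(\sigma=0,1,s,2).\tag{7}$$

The first bound is property 1. The cases $\sigma=1,2$ follow from property 3, and $\sigma=s$ follows by interpolation. For $\sigma=0$ and $\theta\in W^1_p$, write $b\cdot\nabla\theta=\operatorname{div}(\theta b)-\theta\operatorname{div}b$ and use properties 1 and 2.

Now let $b,\theta\in C([0,T];C^1(\overline\Omega))\cap W^1_1(0,T;L_p)$. By bilinearity, the increment of $R(b,\theta)$ between times $t$ and $t'$ is

$$R\big(b(t'),\theta(t')-\theta(t)\big)+R\big(b(t')-b(t),\theta(t)\big).$$

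By (7), $R(b,\theta)$ is absolutely continuous with values in the reflexive space $L_p$. It is therefore differentiable almost everywhere, and for almost every $t$,

$$\|\partial_tR(b,\theta)\|_p+\|R(b,\theta)\|_{W^2_p}\le C_\varepsilon\|b\|_{C^1}\big(\|\partial_t\theta\|_p+\|\theta\|_{W^2_p}\big)+\varepsilon\|\partial_tb\|_p\|\theta\|_{C^1}.\tag{8}$$

**The substitution.** Fix, independently of $\varepsilon$, a field $n\in C^1(\overline\Omega;\mathbb R^3)$ equal to $\nu/(\nu\cdot K(z_*)\nu)$ on $\partial\Omega$. Define

$$b(z)=\big(K(z)-K(z_*)\big)n,\qquad Q(z)=\big(0,\,0,\,R(b(z),\theta),\,0\big).$$

By (7), $Q:X_\gamma\to X_\gamma$ is Lipschitz on bounded sets. By (8), applying $Q$ at each time maps $E_T$ into $E_T$. Property 4 and the symmetry of $K$ give

$$B_*Q(z)=(\nu\cdot K(z_*)\nu)\;b(z)\cdot\nabla\theta=\nu\cdot\big(K(z)-K(z_*)\big)\nabla\theta .$$

Hence

$$\boxed{\,B_*\big(z+Q(z)\big)=B(z)z\quad\text{for all }z\in X_\gamma.\,}\tag{9}$$

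## 4. The contraction

Put $G(z)=(A(z_*)-A(z))z+f(z)$, so that the evolution equation in (2) reads $Lz=G(z)$. For $z\in E_T$ let

$$[z]_T=\|z\|_{E_T}+\sup_{[0,T]}|z(t)-z_*|_\gamma .$$

If $z$ is fixed and $z(0)=z_*$, then $[z]_T\to0$ as $T\to0$.

**Lemma 3.** *If $[z]_T\le r$ and $[\bar z]_T\le r$, then*

$$
\begin{aligned}
\|G(z)-G(\bar z)\|_{L_{p,\mu}(0,T;X_0)}&\le C(r+T^{1/p})\,\|z-\bar z\|_T,\\
\|Q(z)-Q(\bar z)\|_{E_T}&\le(C\varepsilon+C_\varepsilon r)\,\|z-\bar z\|_T .
\end{aligned}
$$

*Proof.* Let $w=z-\bar z$. We have

$$G(z)-G(\bar z)=(A(z_*)-A(z))w-(A(z)-A(\bar z))\bar z+f(z)-f(\bar z).$$

By (3), its $X_0$-norm at each time is at most $C(r|w|_1+|w|_\gamma|\bar z|_1+|w|_\gamma)$. Taking the $L_{p,\mu}$-norm gives the first estimate.

The nonzero component of $Q(z)-Q(\bar z)$ is

$$R\big(b(z),\theta-\bar\theta\big)+R\big(b(z)-b(\bar z),\bar\theta\big).$$

Since $K\in C^2$ and $b(z_*)=0$, at almost every time

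$$
\begin{aligned}
\|b(z)\|_{C^1}&\le Cr,&\|\partial_tb(z)\|_p&\le C|\partial_tz|_0,\\
\|b(z)-b(\bar z)\|_{C^1}&\le C|w|_\gamma,\qquad&\|\partial_t(b(z)-b(\bar z))\|_p&\le C|\partial_tw|_0+C|w|_\gamma|\partial_t\bar z|_0 .
\end{aligned}
$$

Also $\|\theta-\bar\theta\|_{C^1}\le C|w|_\gamma$ and $\|\bar\theta\|_{C^1}\le C$. Insert these bounds in (8) and take $L_{p,\mu}$-norms. The first $R$-term contributes at most $C_\varepsilon r\|w\|_T$. The second contributes at most $(C_\varepsilon r+C\varepsilon)\|w\|_T$. ∎

The product $|\partial_tw|_0\|\bar\theta\|_{C^1}$ is the only term that does not become small with $r$ and $T$. Property 1 supplies the factor $\varepsilon$ in front of it.

**Proposition 4.** *For each $z_*\in\mathcal M$ there are $\tau\in(0,1]$, $\delta>0$ and $N\ge1$ with the following property. For every $a\in\mathcal M$ with $|a-z_*|_\gamma<\delta$, problem (2) has a solution $z_a\in E_\tau$ with $z_a(0)=a$. For any two such data,*

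$$\|z_a-z_{\bar a}\|_\tau\le N|a-\bar a|_\gamma.\tag{10}$$

*Moreover, for any $T>0$, two solutions of (2) in $E_T$ with the same initial value coincide.*

*Proof.* For $z\in E_T$ with $z(0)\in\mathcal M$ define

$$\Phi(z)=U\big(G(z)+LQ(z),\ z(0)+Q(z(0))\big)-Q(z).$$

By (9), the initial value here satisfies the compatibility condition of Fact B. Thus $v=\Phi(z)$ is the unique element of $E_T$ with

$$Lv=G(z),\qquad B_*(v+Q(z))=0,\qquad v(0)=z(0).$$

In particular, $\Phi$ commutes with restriction to shorter time intervals. By (9) again, $\Phi(z)=z$ if and only if $z$ solves (2).

Suppose $[z]_T,[\bar z]_T\le r$. Fact B, (4), Lemma 3 and the Lipschitz continuity of $Q$ on bounded subsets of $X_\gamma$ give

$$\|\Phi(z)-\Phi(\bar z)\|_T\le\big(C\varepsilon+C_\varepsilon r+CT^{1/p}\big)\|z-\bar z\|_T+C_\varepsilon|z(0)-\bar z(0)|_\gamma .$$

Choose first $\varepsilon$, then $r$, then $T_0$ so small that, for $T\le T_0$,

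$$\|\Phi(z)-\Phi(\bar z)\|_T\le\tfrac12\|z-\bar z\|_T+C_1|z(0)-\bar z(0)|_\gamma,\tag{11}$$

with a fixed constant $C_1\ge1$.

*Existence.* Let $y=Jz_*$. Both $y$ and $\Phi(y)$ start at $z_*$, so we can choose $\tau\le T_0$ with $[y]_\tau\le r/8$ and $[\Phi(y)]_\tau\le r/8$. The set

$$D_a=\{z\in E_\tau:\ z(0)=a,\ [z]_\tau\le r\}$$

is complete for $\|\cdot\|_\tau$. If $\delta$ is small, it contains $Ja$, and (11) gives, for every $z\in D_a$,

$$[\Phi(z)]_\tau\le[\Phi(y)]_\tau+\tfrac12\big([z]_\tau+[y]_\tau\big)+C_1\delta\le\tfrac{11}{16}r+C_1\delta\le\tfrac34r .$$

So $\Phi$ is a contraction of $D_a$. Its fixed point is $z_a$.

*Lipschitz dependence.* Applying (11) to $z_a$ and $z_{\bar a}$ gives (10) with $N=2C_1$.

*Uniqueness.* Suppose two solutions agree on $[0,t_0]$ and on no longer interval, where $0\le t_0<T$. Their translates by $t_0$ lie in $E_{T-t_0}$, because $t^{1-\mu}\le(t_0+t)^{1-\mu}$. Take their common value at $t_0$ as $z_*$. For small $T'$, both translates are fixed points of $\Phi$ with $[\,\cdot\,]_{T'}\le r$. By (11) they agree on $[0,T']$, a contradiction. ∎

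A finite cover by balls of half the radius shows that the same $\tau,\delta,N$ can be used for all $z_*$ in a compact subset of $\mathcal M$.

## 5. Proof of Theorem 1

**Continuation.** If $0\le t'<t''<t'+\tau$, the weights $t^{1-\mu}$ and $(t-t')^{1-\mu}$ are comparable on $[t'',t'+\tau]$. Hence

$$\|w\|_{E_{t'+\tau}}\le\|w\|_{E_{t''}}+C(t',t'',\tau)\,\|w(t'+\cdot)\|_{E_\tau}.\tag{12}$$

By uniqueness and (12), a solution in $E_{t''}$ and a solution in $E_\tau$ restarted at time $t'$ join to a solution in $E_{t'+\tau}$. The union of all solutions starting at $z_0$ is the unique maximal solution $z$ of (2).

**Lipschitz dependence.** Let $T<T_+(z_0)$, and take $\tau,\delta,N$ for the compact set $z([0,T])$. Put $t_j=j\tau/2$ and choose $k$ with $t_k\le T<t_{k+1}$. Let $a,\bar a\in\mathcal M$ be at distance less than $\delta N^{-k}$ from $z_0$.

By induction on $j\le k$, the solutions $z_a,z_{\bar a}$ exist on $[0,t_j+\tau]$ and satisfy

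$$|z_a(t_j)-z_{\bar a}(t_j)|_\gamma\le N^j|a-\bar a|_\gamma,\qquad \|(z_a-z_{\bar a})(t_j+\cdot)\|_\tau\le N^{j+1}|a-\bar a|_\gamma .$$

Indeed, the first bound with $\bar a=z_0$ keeps $z_a(t_j)$ within $\delta$ of $z(t_j)$. Proposition 4 then gives the second bound, which contains the first for $j+1$. Applying (12) $k$ times yields $\|z_a-z_{\bar a}\|_T\le C|a-\bar a|_\gamma$.

**The pressure.** Let

$$g(z)=\operatorname{div}\big(\lambda(\theta)\nabla u+FF^{\mathsf T}-\nabla m\odot\nabla m\big)-u\cdot\nabla u.$$

The momentum equation is equivalent to the pair $\partial_tu=Pg(z)$ and $\nabla\pi=(I-P)g(z)$. The first is part of (2), and the second determines $\pi$ in $\dot H^1_p$. As in (3), for $z,\bar z\in X_1$ in a bounded subset of $X_\gamma$,

$$\|g(z)-g(\bar z)\|_p\le C|z-\bar z|_1+C(1+|\bar z|_1)\,|z-\bar z|_\gamma .$$

So $z\mapsto\pi$ is Lipschitz from bounded subsets of $E_T$ to $L_{p,\mu}(0,T;\dot H^1_p)$.

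**The constraint $|m|=1$.** Let $\zeta=|m|^2-1$. Multiplying the equation for $m$ by $2m$ gives

$$\partial_t\zeta+u\cdot\nabla\zeta=\alpha(\theta)\big(\Delta\zeta+2|\nabla m|^2\zeta\big),\qquad\partial_\nu\zeta=0 .$$

Test with $\zeta$. Since $\theta$, $\nabla\theta$ and $\nabla m$ are bounded on $[0,T]\times\overline\Omega$,

$$\tfrac12\tfrac{d}{dt}\|\zeta\|_2^2+c\|\nabla\zeta\|_2^2\le C\|\zeta\|_2\|\nabla\zeta\|_2+C\|\zeta\|_2^2 .$$

If $\zeta(0)=0$, Young's and Gronwall's inequalities give $\zeta\equiv0$.

**The temperature bound.** Let $\vartheta=(\min\theta_0-\theta)_+$ and test the heat equation with $-\vartheta$. The transport and boundary terms vanish, so

$$\tfrac12\tfrac d{dt}\|\vartheta\|_2^2+\int_\Omega K(z)\nabla\vartheta\cdot\nabla\vartheta=-\int_\Omega H(z)\,\vartheta\le0 .$$

Since $\vartheta(0)=0$, we get $\vartheta\equiv0$. In particular $\mathcal{SM}$ is invariant. This completes the proof of Theorem 1. ∎

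## 6. Time regularity, convergence and stability

The following are Theorems 5.1(c), 6.1 and 6.3 of [DSS]. Parts (a) and (b) use standard arguments, also used there: Angenent's time dilation [An] and the compactness argument of [KPW]. In part (c), an energy estimate replaces the spectral analysis and normal form of [DSS].

Let $\mathcal E$ be the set of equilibria in $\mathcal{SM}$, namely the states $(0,0,\theta,m)$ with $\theta$ constant and $\Delta m+|\nabla m|^2m=0$. A *constant state* is a constant $(0,0,\theta,m)$ with $\theta>0$ and $m\in\mathbb R^3$. Every constant state is a stationary solution of (1).

**Theorem 5.** *Let $z$ be the maximal solution with initial value $z_0\in\mathcal M$.*

**(a)** *For $T<T_+$ we have $t\,\partial_tz\in E_T$. Hence $tz\in W^2_{p,\mu}(0,T;X_0)\cap W^1_{p,\mu}(0,T;X_1)$ and $z\in C^1((0,T];X_\gamma)$.*

**(b)** *If $T_+<\infty$, then $z(t)$ has no limit in $X_\gamma$ as $t\to T_+$. If $z_0\in\mathcal{SM}$ and $z$ is bounded in $X_{\gamma,\bar\mu}$ on some interval $[t_0,T_+)$, where $\mu<\bar\mu\le1$, then $T_+=\infty$ and $\operatorname{dist}_{X_{\gamma,1}}(z(t),\mathcal E)\to0$.*

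**(c)** *Every constant state $e$ is stable in $X_\gamma$. If $|z_0-e|_\gamma$ is small, then $z$ is global and converges exponentially in $X_{\gamma,1}$ to a constant state.*

*Proof.* **(a)** First let $z$ be a fixed point from Proposition 4, so that $[z]_\tau\le\frac34r$. For $\ell\in[\frac34,1)$ put $z^\ell(t)=z(\ell t)$. Then $[z^\ell]_\tau\le\ell^{-1}[z]_\tau\le r$, and

$$z^\ell=\Phi(z^\ell)+(\ell-1)\,U\big((\partial_tz)(\ell\,\cdot),\,0\big).$$

By (11), the quotients $(z-z^\ell)/(1-\ell)$ are bounded in the reflexive space $E_\tau$. As $\ell\to1$ they converge to $t\,\partial_tz$ in distributions, so $t\,\partial_tz\in E_\tau$. Applying this on the overlapping intervals $[t_j,t_j+\tau]$ of Section 5 proves (a).

For (b) and (c), note that the weight is bounded below on $[\tau/2,\tau]$. So Fact A with $\mu=1$ and (10) give the smoothing estimate

$$\|z_a(\tau)-z_{\bar a}(\tau)\|_{X_{\gamma,1}}\le C|a-\bar a|_\gamma.\tag{13}$$

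**(b)** The set $\mathcal M$ is closed. If the orbit is relatively compact in $X_\gamma$, the solution can be restarted from each of its points for a uniform time $\tau$, so $T_+=\infty$. This proves the first claim. It also proves global existence in the second, because $X_{\gamma,\bar\mu}$ embeds compactly in $X_\gamma$.

In the second case, (13) shows that $\{z(t):t\ge\tau\}$ is relatively compact in $X_{\gamma,1}$. Testing the heat equation with $1/\theta$ gives

$$\frac d{dt}\int_\Omega\ln\theta=\Sigma(z):=\int_\Omega\Big(\frac{H(z)}\theta+\frac{K(z)\nabla\theta\cdot\nabla\theta}{\theta^2}\Big)\ge0 .$$

Since $\theta$ is bounded, $\int_0^\infty\Sigma(z)\,dt<\infty$. If $z(t_i)\to a$ with $t_i\to\infty$, then $a\in\mathcal{SM}$, and (10) gives $\int_0^\tau\Sigma(z_a)\,dt=0$. By continuity $\Sigma(a)=0$, which means $a\in\mathcal E$. This proves (b).

**(c)** Assume first that $\mu<1$. Take $\tau,\delta$ from Proposition 4 at $z_*=e$, and let $0<\eta<\min(\delta,1)$. Suppose $|z_0-e|_\gamma<\eta$, and let $[0,t_*)\subset[0,T_+)$ be the longest such interval on which $|z-e|_\gamma\le\eta$. Write $\langle\cdot\rangle$ for the spatial mean, and set

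$$
\begin{aligned}
V&=\|u\|_2^2+\|F\|_2^2+\|\theta-\langle\theta\rangle\|_2^2+\|\nabla m\|_2^2,\\
W&=\|\nabla u\|_2^2+\|\nabla F\|_2^2+\|\nabla\theta\|_2^2+\|\Delta m\|_2^2,\\
\xi&=(u,\,F,\,\theta-\langle\theta\rangle,\,\nabla m,\,\nabla u,\,\nabla F,\,\nabla\theta,\,\Delta m).
\end{aligned}
$$

Poincaré's inequality and the identity $\|\nabla m\|_2^2=-\int_\Omega(m-\langle m\rangle)\cdot\Delta m$ give $V\le\|\xi\|_2^2\le CW$. On $[0,t_*)$ we also have $\|\xi\|_\infty\le C\eta$.

Test the four equations with $u$, $F$, $\theta-\langle\theta\rangle$ and $-\Delta m$, and integrate the stress term by parts. Apart from the time derivatives and the diffusion terms, every term is at least cubic in $\xi$. Thus

$$\tfrac12V'+cW\le C\int_\Omega|\xi|^3\le C\eta W .$$

Integrating the equations for $\theta$ and $m$ over $\Omega$, with one integration by parts in the terms linear in $\Delta m$, gives

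$$|\langle\theta\rangle'|+|\langle m\rangle'|\le C\|\xi\|_2^2\le CW.$$

Fix $\eta$ so small that $V'+cW\le0$. Then for some $\omega>0$ and all $t<t_*$,

$$V(t)\le V(0)\exp(-\omega t),\qquad\int_t^{t_*}\big(|\langle\theta\rangle'|+|\langle m\rangle'|\big)\le CV(t).\tag{14}$$

In particular, $\|z(t)-e\|_2\le C|z_0-e|_\gamma$, with $C$ independent of $t_*$.

The embedding $X_{\gamma,1}\hookrightarrow X_\gamma$ is compact, and $X_\gamma\hookrightarrow L_2$. So Ehrling's inequality and (13) give, for $t<t_*$ and each constant state $\bar e$ with $|\bar e-e|_\gamma<\delta$,

$$|z(t+\tau)-\bar e|_\gamma\le\tfrac12|z(t)-\bar e|_\gamma+C\|z(t+\tau)-\bar e\|_2.\tag{15}$$

Let $\Gamma=\sup_{[0,t_*)}|z-e|_\gamma$. Using (10) up to time $\tau$, and (15) with $\bar e=e$ afterwards, we obtain $\Gamma\le\frac12\Gamma+C|z_0-e|_\gamma$. For $z_0$ close to $e$ this gives

$$\Gamma\le2C|z_0-e|_\gamma<\eta.$$

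Hence $t_*=T_+$, and Proposition 4 gives $T_+=\infty$. This proves stability.

By (14), $z(t)$ converges exponentially in $L_2$ to a constant state $z_\infty$ close to $e$. Iterating (15) with $\bar e=z_\infty$ gives exponential convergence in $X_\gamma$, and then (13) gives it in $X_{\gamma,1}$.

If $\mu=1$, apply the result just proved with an admissible $\mu'<1$. The two solutions agree by uniqueness, and the two solution classes differ only near $t=0$. Theorem 1(b) controls the $X_{\gamma,1}$-norm for $t\le1$, and (13) for the weight $\mu'$ controls it for $t\ge1$. ∎
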